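\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\hH}{\widehat H}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}

\title{Hamilton cycles and non-negative Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

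\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that a finite connected regular graph of sufficiently large degree with non-negative Lin--Lu--Yau curvature has a Hamilton cycle, provided that no vertex has a neighborhood close to a disjoint union of two cliques of equal size. The degree threshold does not depend on the number of vertices, and neither expansion nor symmetry is assumed. In particular, the conclusion holds for triangle-free graphs, and more generally for graphs of bounded clique number. For these graphs, this strengthens the perfect matching theorem of Liu and Xia.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A curvature bound is checked on small balls, and its interest lies in what it forces on the whole space. For graphs, a widely used notion is the curvature $\kappa_{LLY}$ of Lin, Lu and Yau \cite{LLY11}, a variant of Ollivier's coarse Ricci curvature \cite{Oll09}. Its non-negativity limits how fast a graph can spread out: for bounded degree, it excludes expanders \cite{Sal22} and forces polynomial growth \cite{BCH26}. It also excludes narrow bottlenecks. In this paper we show that the second effect is strong enough to produce a cycle through all the vertices.

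The connectivity of curved graphs was studied by Chen, Liu and You \cite{CLY25}. Answering one of their questions, Liu and Xia proved the following.

\begin{theorem}[\cite{LX25}]\label{thm:LX}
The edge-connectivity of a finite connected graph with non-negative Lin--Lu--Yau curvature equals its minimum degree. If the graph is regular and of even order, then it has a perfect matching.
\end{theorem}

It is natural to ask whether the perfect matching can be replaced by a Hamilton cycle. This is so for the model examples, the connected Cayley graphs of abelian groups \cite{CQ81}. Regularity is needed, as the positively curved graph $K_{n,n+1}$ shows. Connectivity alone cannot give the answer, since there are non-Hamiltonian $d$-regular $d$-connected graphs of arbitrarily large degree \cite{Mer73}. We prove the following.

\begin{theorem}\label{thm:clique}
For every $r\ge3$ there is $d_0$ such that every finite connected $K_r$-free $d$-regular graph with $d\ge d_0$ and non-negative Lin--Lu--Yau curvature has a Hamilton cycle.
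\end{theorem}

In fact only one local configuration has to be excluded. Roughly speaking, a vertex is \emph{$\eps$-split} if it looks, up to an error $\eps$, like a vertex in the line graph of a regular graph of girth at least five; see Definition \ref{def:split}. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ with the following property. Let $G$ be a finite connected $d$-regular graph with $d\ge d_0$ and non-negative Lin--Lu--Yau curvature. If $G$ has no $\eps$-split vertex, then $G$ has a Hamilton cycle.
\end{theorem}

Apart from connectedness, the hypotheses concern balls of bounded radius only. The number of vertices may be arbitrarily large compared with $d$.

\begin{corollary}\label{cor:main}
Let $\eps>0$, and let $G$ be a finite connected $d$-regular graph with $d$ sufficiently large in terms of $\eps$. Then $G$ has a Hamilton cycle in each of the following cases.
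\begin{itemize}
\item[(i)] $G$ has non-negative Lin--Lu--Yau curvature, and no edge lies in between $(\frac12-\eps)d$ and $(\frac12+\eps)d$ triangles.
\item[(ii)] Every edge has Lin--Lu--Yau curvature at least $\eps$.
\item[(iii)] $G$ is triangle-free, and there is $\mu\ge2$ such that any two vertices at distance $2$ have exactly $\mu$ common neighbors.
\end{itemize}
\end{corollary}

For large degree, case (iii) covers all rectagraphs and all triangle-free distance-regular graphs with $c_2\ge 2$.

Let us comment on related work. Analogues of Theorem \ref{thm:LX} for Bakry--\'Emery curvature are proved in \cite{CKL26,CLYa26}, and positively curved regular graphs are shown to be $3$-connected in \cite{Bro26}. We know of no earlier result that derives Hamiltonicity of sparse graphs from a lower bound on Lin--Lu--Yau curvature. The classical local criteria \cite{OS79,AK90} need locally dense structure and do not apply even to hypercubes. The recent theorems on expanders \cite{DMMPS24} and on sublinear expanders of polylogarithmic degree \cite{BJ26} assume global expansion. Our graphs need not have any, since the product with a long cycle preserves non-negative curvature. For progress under symmetry assumptions, see \cite{BDMP26,MZ26}.

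\subsection{Split vertices}
Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For an edge $xy$, let $t(xy)=|N(x)\cap N(y)|$. Let $s(xy)$ be the size of a largest matching between $N(x)\setminus N[y]$ and $N(y)\setminus N[x]$.

\begin{definition}\label{def:split}
A vertex $v$ of a $d$-regular graph is \emph{$\eps$-split} if $N(v)$ has a partition into two parts such that all but at most $\eps d$ vertices $u\in N(v)$ satisfy the following:
\begin{itemize}
\item[(i)] $N(u)\cap N(v)$ differs from the part containing $u$ in at most $\eps d$ vertices;
\item[(ii)] $|t(uv)-d/2|\le\eps d$ and $s(uv)\le\eps d$.
\end{itemize}
\end{definition}

\begin{remark}
Split vertices can form very small separators. For even $d\ge10$, take two copies of $K_d$, on $A_1\sqcup A_2$ and on $B_1\sqcup B_2$, with all four sets of size $d/2$. In each copy delete a perfect matching between the two halves. Add four vertices $z_{ij}$, with $z_{ij}$ adjacent to $A_i\cup B_j$. The result is $d$-regular and, by \eqref{eq:kappa} below, positively curved. Its four split vertices $z_{ij}$ separate it. A random vertex subset is likely to miss such a separator, and this is why our method excludes split vertices. The example is Hamiltonian, and we expect Theorem \ref{thm:main} to hold without the exclusion. We do not prove this, and we do not treat small degrees.
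\end{remark}

\subsection{Strategy of proving the main results}
A permutation of the vertices along edges is a perfect matching in the bipartite double cover of $G$. Regularity provides a fractional one. We split the vertices into random classes and round this fractional matching in stages, so that every resulting cycle can be merged into one cycle prepared in advance. This is an instance of the absorbing method \cite{RRS06}; see \cite{CEGKO} for its use in the hypercube.

The last stage needs an exact perfect matching. Without expansion, a surplus in one region cannot compensate a deficit in another. We therefore measure every error by the cheapest flow that cancels it. Curvature enters in two ways. It gives well-spread detours around every vertex, so that small flows can be rerouted inside a random vertex subset. It also restricts vertex cuts, which yields a sparse tree along which rounding errors can be carried. The rounding of real flows is in the spirit of \cite{MU17}.

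A further difficulty is parity. For example, add a perfect matching to the larger side of $K_{d-1,d}$, with $d$ even. The resulting graph is $d$-regular and positively curved, and every Hamilton cycle uses exactly one of the added edges. These edges have no well-spread detours of odd length. We handle this by means of a second double cover, which records the parities that detours actually have.

Section \ref{sec:pre} collects standard facts. Section \ref{sec:detour} constructs the detours, and Section \ref{sec:cuts} the sparse tree. Section \ref{sec:flow} develops the flow estimates. The main results are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. Let $G=(V,E)$ be $d$-regular. Let $\mu_x^\alpha$ be the probability measure with mass $\alpha$ at $x$ and mass $(1-\alpha)/d$ at each neighbor of $x$. With $W$ the Wasserstein distance, the Lin--Lu--Yau curvature of an edge $xy$ is
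\[
\kappa_{LLY}(xy)=\lim_{\alpha\to1}\frac{1-W(\mu_x^\alpha,\mu_y^\alpha)}{1-\alpha}.
\]
By \cite{BCLMP18} (see also \cite[Section 2]{LX25}),
\begin{equation}\label{eq:kappa}
d\,\kappa_{LLY}(xy)=d+1-\min_\phi\sum_{u\in N(x)\setminus N[y]}\dist(u,\phi(u)),
\end{equation}
where $\phi$ runs over the bijections from $N(x)\setminus N[y]$ to $N(y)\setminus N[x]$. The sum has $d-1-t(xy)$ terms. At most $s(xy)$ of them equal $1$, and the others are at least $2$. Hence every edge $e$ satisfies
\begin{equation}\label{eq:ts}
2t(e)+s(e)\ge d-3+d\,\kappa_{LLY}(e).
\end{equation}

Until the end of the proof of Theorem \ref{thm:main}, we fix $0<\eps<1/10$ and a graph $G$ satisfying its hypotheses, with $d$ large. The letter $K$ denotes positive constants depending only on $\eps$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$ with all constants fixed, and are uniform in $G$. We put
\[
\lambda=\log d,\qquad Pf(v)=\frac1d\sum_{u\sim v}f(u).
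\]
The matrix $P$ is symmetric and stochastic. We use three standard tools. The first is the integrality of network flows \cite{Sch03}.

\begin{lemma}\label{lem:int}
Suppose that a real function on the arcs of a finite digraph has integer divergence (outflow minus inflow) at every node. Then each value can be replaced by its floor or ceiling so that the divergence is unchanged.
\end{lemma}

The \emph{influence} of a variable on a function is the largest change in the function caused by changing that variable alone.

\begin{lemma}\label{lem:lll}
Fix $k$. Consider finitely many functions of independent random variables, such that each function depends on at most $d^k$ variables and each variable affects at most $d^k$ functions. Suppose that the influences on each function $f$ are at most $\alpha_f$ and sum to at most $k$. Then, for large $d$, some outcome satisfies $|f-\EE f|\le\lambda\sqrt{\alpha_f}$ for all $f$.
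\end{lemma}
\begin{proof}
By McDiarmid's inequality \cite{McD89}, each estimate fails with probability at most $2e^{-2\lambda^2/k}$. Each failure is independent of all but $d^{2k}$ others. The Lov\'asz local lemma applies.
\end{proof}

\begin{lemma}\label{lem:disj}
Let $R_1,\dots,R_n$ be random subsets of $V$ of size at most $k$, with $\sum_j\mathbb P(z\in R_j)\le1/(8k)$ for every $z$. Then they have pairwise disjoint outcomes.
\end{lemma}
\begin{proof}
Take the $R_j$ independent. For each $i$ we have $\sum_{j\ne i}\mathbb P(R_i\cap R_j\neq\emptyset)\le1/8$. So the intersection events sharing an index with a given one have total probability at most $1/4$. The asymmetric local lemma \cite[Chapter 19]{MR02} applies.
\end{proof}

\section{Random detours}\label{sec:detour}

Put $\eta=\eps/20$ and $\rho=\eta/1000$. An edge $xy$ is \emph{$\alpha$-rich} if there are at least $\alpha d$ internally disjoint paths of length $3$ from $x$ to $y$. We call an edge \emph{rich} if it is $\rho$-rich, and \emph{poor} otherwise. A walk is rich if all its edges are.

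\begin{lemma}\label{lem:poor}
Let $\alpha\in\{\rho,100\rho\}$. An edge which is not $\alpha$-rich lies in at least $d/3$ triangles. Every vertex is incident with at most $40\alpha d$ such edges.
\end{lemma}
\begin{proof}
Such an edge has $s<\alpha d$, so the first claim follows from \eqref{eq:ts}. Fix $x$, and suppose that $k$ of the edges $xy$ are not $\alpha$-rich. For each of them, some set $Z_y$ of at most $2\alpha d$ vertices meets the interior of every path of length $3$ from $x$ to $y$. Count the triples $(y,y',b)$ in which $xy,xy'$ are such edges and $b\in N(x)\cap N(y)\cap N(y')$. By Cauchy--Schwarz there are at least $k^2d/9$. If $y\ne y'$, then $x,y',b,y$ is a path, so $y'\in Z_y$ or $b\in Z_y$. Hence $k^2d/9\le kd+4\alpha kd^2$, and $k\le40\alpha d$.
\end{proof}

Let $Y$ be a vertex set of bounded size. A random sequence of vertices is \emph{spread around $Y$} if, for a constant $\ell=\ell(\eps)$, it has at most $\ell$ terms and the expected number of terms equal to $z$ is at most
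\[
\ell\sum_{y\in Y}\sum_{j=1}^{\ell}P^j(y,z)\qquad\text{for every }z\in V.
\]
A random walk with fixed ends is spread if its sequence of interior vertices is. A spread sequence contains any given vertex with probability at most $K/d$. Moreover, suppose that sequences spread around sets $Y_i$ carry weights $c_i\ge0$, and let $m=\sum_ic_i\one_{Y_i}$. Then
\begin{equation}\label{eq:load}
\text{the expected total weight passing through any vertex is at most }K\max Pm.
\end{equation}

The following operations preserve spreadness around $Y$, at the cost of increasing $\ell$. We use them a bounded number of times.
\begin{itemize}
\item Append a vertex chosen uniformly among at least $d/K$ neighbors of an earlier term or of a vertex of $Y$.
\item Append a sequence which, given the earlier terms, is spread around those terms and $Y$.
\item Pass to a subsequence, or condition on an event of probability at least $1/K$.
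\end{itemize}

\begin{lemma}\label{lem:path}
For every walk of length at most $6$ with distinct ends, there is a random rich path with the same ends which is spread around the vertex set of the walk.
\end{lemma}
\begin{proof}
Fix a vertex $v$. For $u\in N(v)$, let $\phi_u$ be a matching of size $s(vu)$ from $N(v)\setminus N[u]$ to $N(u)\setminus N[v]$. Let $\cL(u)\subset N(v)$ consist of the vertices $a\in N(u)\cap N(v)$ with $ua$ rich, and the matched vertices $a$ with $u\phi_u(a)$ rich. By Lemma \ref{lem:poor} and \eqref{eq:ts},
\begin{equation}\label{eq:L}
|\cL(u)|\ge\max\{t(vu)+s(vu),\ d-t(vu),\ d/2\}-\eta d.
\end{equation}
For $a\in\cL(u)$ we define a rich walk from $u$ to $a$, called the \emph{link}. If $a\sim u$, it is the edge $ua$. Otherwise it is $u,\phi_u(a),a$ if the edge $\phi_u(a)a$ is rich. If that edge is poor, the link is $u,\phi_u(a),z,a$, where $z$ is uniform among the at least $d/4$ vertices joined to both $\phi_u(a)$ and $a$ by rich edges. If $a$ is uniform on at least $\eta d$ elements of $\cL(u)$, then the vertices of the link after $u$ are spread around $\{u,v\}$, because $\phi_u$ is injective.

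We claim that any $u,u'\in N(v)$ satisfy, possibly after interchanging them, one of the following:
\begin{itemize}
\item[(1)] $|\cL(u)\cap\cL(u')|\ge\eta d$;
\item[(2)] at least $\eta d$ vertices $a\in\cL(u)$ have $|\cL(a)\cap\cL(u')|\ge\eta d$.
\end{itemize}
Suppose not, and put $A=\cL(u)$ and $B=\cL(u')$. Both sizes lie between $(\frac12-\eta)d$ and $(\frac12+2\eta)d$, and at most $3\eta d$ neighbors of $v$ lie outside $A\cup B$. All but $\eta d$ vertices $a\in A$ have $|\cL(a)\cap B|<\eta d$, and hence $|\cL(a)|\le(\frac12+2\eta)d$. For these $a$, \eqref{eq:L} gives
\[
|t(va)-d/2|\le3\eta d,\qquad s(va)\le6\eta d.
\]
The set $N(a)\cap N(v)$ has at most $\eta d$ vertices outside $\cL(a)$, so it has at most $5\eta d$ vertices outside $A$. It therefore differs from $A$ in at most $15\eta d$ vertices. The same holds with $A$ and $B$ interchanged, and $B$ differs from $N(v)\setminus A$ in at most $4\eta d$ vertices. The partition into $A$ and $N(v)\setminus A$ now shows that $v$ is $\eps$-split. This contradiction proves the claim.

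In case (1), choose $a\in\cL(u)\cap\cL(u')$ uniformly and join the links from $u$ and from $u'$ to $a$. In case (2), choose one of the stated vertices $a$ uniformly, and then $b\in\cL(a)\cap\cL(u')$ uniformly. Join the links from $u$ to $a$, from $a$ to $b$, and from $u'$ to $b$. Either way, we obtain a rich walk from $u$ to $u'$ of length at least $2$ which is spread around $\{u,v,u'\}$.

Now let $v_0,\dots,v_k$ be the given walk. If $k=1$, use $v_0,v_1,v_0,v_1$ instead. For $i=1,\dots,k-1$ in turn, replace $u,v_i,v_{i+1}$ by the walk just constructed, where $u$ is the current predecessor of $v_i$. Finally, erase loops.
\end{proof}

Lemma \ref{lem:path} gives no control of parity. The next lemma shows that parities can at least be chosen consistently.

\begin{lemma}\label{lem:parity}
There are sets $U_v\subset N(v)$ with $|U_v|\ge d/3$ and $uv$ rich for all $u\in U_v$, and a division of the edges into \emph{straight} and \emph{twisted} ones, with the following property. For every edge $xy$ and all distinct $u\in U_x$, $u'\in U_y$, there is a random rich path from $u$ to $u'$, spread around $\{u,x,y,u'\}$, whose length is always odd if $xy$ is straight and always even if $xy$ is twisted.
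\end{lemma}
\begin{proof}
Fix $v$. For each unordered pair of distinct $u,u'\in N(v)$, take the path of Lemma \ref{lem:path} for the walk $u,v,u'$. Condition it on a most likely value $\sigma(u,u')$ of $(-1)^{\text{length}}$. Put $\sigma(u,u)=1$. The symmetric matrix $\sigma/d$ has orthonormal eigenvectors $e_i$ with eigenvalues $\mu_i$, and $\sum\mu_i^2=1$. We may thus assume that $\mu_i^2\le1/2$ for $i\ge2$.

Let $\sigma_u$ be the row of $\sigma$ indexed by $u$, so that $|\sigma_u|^2=d$. Choose the sign of $e_1$ so that $\sigma_u\cdot e_1\ge0$ for at least half of the vertices $u$. Let $U_v$ consist of those among them with $uv$ rich. For distinct $u,u'\in U_v$ and independent uniform $u_1,u_2,u_3\in N(v)$,
\[
\EE\,\sigma(u,u_1)\sigma(u_1,u_2)\sigma(u_2,u_3)\sigma(u_3,u')
=\frac1d\sum_i\mu_i^2(\sigma_u\cdot e_i)(\sigma_{u'}\cdot e_i)\ge-\frac12 .
\]
So the product equals $1$ with probability at least $1/4$. Sample the four corresponding paths independently. By spreadness, their concatenation is a path with probability $1-O(1/d)$. Conditioning gives an even rich path from $u$ to $u'$, spread around $\{u,v,u'\}$.

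For an edge $xy$, choose distinct $u_1\in U_x$ and $u_2\in U_y$ uniformly, and apply Lemma \ref{lem:path} to $u_1,x,y,u_2$. Call $xy$ straight if the resulting path is odd with probability at least $1/2$, and twisted otherwise. Attach even paths from $u$ to $u_1$ and from $u_2$ to $u'$. Then condition on obtaining a path of the required parity.
\end{proof}

\begin{lemma}\label{lem:square}
For every $v$ there is a random $4$-cycle $x,a,b,y$, spread around $\{v\}$, such that $x\sim v$ and the edges $xa$ and $by$ are rich.
\end{lemma}
\begin{proof}
Choose $x\in N(v)$ uniformly, and then $y$ uniformly among the at least $d/2$ vertices with $xy$ $100\rho$-rich. Among the disjoint paths $x,a,b,y$, at least $20\rho d$ have rich first and last edges, by Lemma \ref{lem:poor}. Choose one of them uniformly.
\end{proof}

For each rich edge, fix at least $\rho d$ internally disjoint paths of length $3$ between its ends. A uniformly chosen one is called its \emph{bypass}.

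\section{Vertex cuts and a sparse tree}\label{sec:cuts}

Deleting a set $Z$ from $G$ may leave as many as $|Z|$ components. We show that there are far fewer large ones.

\begin{lemma}\label{lem:tough}
Let $d^{-1/4}\le\xi\le1/20$. Let $V=W_1\sqcup\dots\sqcup W_r$ with $r\ge2$ and all $|W_i|>2\xi^{-2}$. If $Z\subset V$ meets every edge joining different parts, then $r\le20\xi|Z|$.
\end{lemma}
\begin{proof}
Write $\partial W$ for the set of edges leaving $W$. At most $2\xi|Z|$ parts have $|\partial W|>d/\xi$, and at most $\xi|Z|$ parts have $|W\cap Z|>1/\xi$. Let $W$ be any other part. Call a vertex \emph{heavy} if it is incident with at least $\xi d$ edges of $\partial W$, and \emph{light} otherwise.

There are at most $2\xi^{-2}=o(d)$ heavy vertices, so both $W$ and its complement contain a light vertex. Join two such vertices by a walk. Its heavy vertices can be removed one at a time, either by deleting a backtrack or by applying Lemma \ref{lem:path} to a subwalk of length $2$. Indeed, the interior of a spread path avoids all heavy vertices with probability $1-o(1)$. Hence some edge of $\partial W$ has two light ends.

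Let $xy$ be any such edge, with $x\in W$. Then $t(xy)\le2\xi d$, so $s(xy)\ge(1-5\xi)d$ by \eqref{eq:ts}. All but $2\xi d$ edges of the corresponding matching go from $N(x)\cap W$ to $N(y)\setminus W$. At most $2\xi^{-2}+\xi^{-1}\le\xi d$ of these have a heavy end or an end in $W\cap Z$. There remain at least $(1-8\xi)d\ge d/2$ disjoint edges $uz\in\partial W$ with light ends, $u\in W\setminus Z$ and $z\in N(y)\cap Z$. In particular, $y$ has at most $8\xi d$ neighbors outside $Z$.

This conclusion applies to each of the edges $uz$ in place of $xy$. Thus $W\setminus Z$ sends at least $d/2$ edges to vertices of $Z$ having at most $8\xi d$ neighbors outside $Z$. So there are at most $16\xi|Z|$ such parts $W$.
\end{proof}

\begin{lemma}\label{lem:tree}
There are a number $q\in[d^{-1/4},\lambda^{-5}]$, a set $Q\subset V$, a map $h:V\to Q$, and a tree $\Sigma\subset G$ containing $Q$, such that $h(v)\sim v$ for all $v$, and
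\[
P\one_Q\le2q,\qquad \frac1{2q}\le|h^{-1}(z)|\le\frac3q\quad(z\in Q),\qquad P\deg_\Sigma\le\lambda^{-4}.
\]
\end{lemma}
We call the fibers of $h$ \emph{blocks}.
\begin{proof}
Let $\ell$ bound the number of interior vertices in Lemma \ref{lem:path}. Put $p=\lambda^{-5}$, $\xi=p^{\ell+1}$ and $q=\xi^3$. Choose random sets $R$ and $Q$ with densities $p$ and $q$. By Lemma \ref{lem:lll}, with influences $O(1/d)$, we may assume that $P\one_R\le2p$, that $q/2\le P\one_Q\le3q/2$, and that each path of Lemma \ref{lem:path} has its interior in $R$ with probability at least $p^\ell/2$. Divide each vertex equally among its neighbors in $Q$. Each vertex of $Q$ receives between $2/(3q)$ and $2/q$. Rounding by Lemma \ref{lem:int} gives $h$.

Contract each block to a point. Given $\omega:V\to[0,\infty)$, let the edge $xy$ cost $\max\{\omega(x),\omega(y)\}$. Let $r_c$ be the number of components of the contracted graph when only edges of cost at most $c$ are kept. By Lemma \ref{lem:tough} with $Z=\{\omega>c\}$, a minimum spanning tree costs
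\[
\int_0^\infty(r_c-1)\,dc\le20\xi\sum_v\omega(v).
\]
By the minimax theorem, there is a random spanning tree of the contracted graph in which every vertex of $G$ is incident with at most $40\xi$ edges in expectation.

Replace each edge $xy$ of this tree by the path of Lemma \ref{lem:path} for $h(x),x,y,h(y)$, conditioned to have its interior in $R$. In expectation, at most $120\xi/q$ paths end at any given vertex of $Q$. By \eqref{eq:load}, at most $K\xi p^{-\ell}\le1$ paths contain any given vertex of $R$ in their interior. Regard the possible paths as the edges of a multigraph on $Q$. We have found a point of its spanning tree polytope satisfying these two families of side constraints. Each path occurs in at most $\Delta=\ell+2$ of them.

Some spanning tree violates each side constraint by at most $2\Delta$. This is the iterated rounding of \cite{KLS12}, which we recall. Take an extreme point of the current polytope, freeze its integral coordinates, and suppose that $f>0$ coordinates are fractional. The tight rank constraints are spanned by those of a chain of sets. Each successive difference in the chain has integer sum, so it contains no fractional coordinate or at least two. The chain thus gives at most $f/2$ independent equations, and at least $f/2$ side constraints are still present. One of them contains at most $2\Delta$ fractional coordinates. Drop it and repeat.

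The union of the chosen paths is connected. Its degree function is at most $K\one_R+(120\xi/q+K)\one_Q$, and $P$ applied to this is at most $K(p+\xi+q)\le\lambda^{-4}$. Let $\Sigma$ be a spanning tree of the union.
\end{proof}

For $m:V\to[0,\infty)$, let $\av(m)$ be the largest average of $m$ over a block or over a neighborhood $N(v)$.

\section{Flows on double covers}\label{sec:flow}

\subsection{A norm on charges}
Let $V^\pm$ consist of two copies $v^+,v^-$ of each vertex. A \emph{charge} is a real function on $V^\pm$, written as a formal sum. An \emph{arc} is an ordered pair $(x,y)$ of adjacent vertices, and $S\times T$ denotes the set of arcs from $S$ to $T$. A \emph{flow} is a real function on the arcs. A set of arcs is identified with its indicator function. Put
\[
\dv F=\sum_{(x,y)}F(x,y)(x^+-y^-),\qquad \langle S,T\rangle=\sum_{x\in S}x^+-\sum_{y\in T}y^-.
\]
Thus flows live on the double cover $H$ with edges $x^+y^-$. A walk in $H$ gives a flow whose divergence is its first vertex minus its last. A flow $F\ge0$ with $\dv F=\langle S,T\rangle$ is a fractional perfect matching from $S$ to $T$. The constant flow $1/d$ has divergence $\langle V,V\rangle$.

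We need a second double cover $\hH$ on $V^\pm$. It has the edges $x^+y^-,x^-y^+$ over a straight edge $xy$, and $x^+y^+,x^-y^-$ over a twisted one. Flows on $\hH$ and their divergences are defined by orienting its edges arbitrarily. For a flow $F$ on either cover, let $m_F(v)$ be the sum of $|F|$ over the edges at $v^+$ and at $v^-$.

Form an abstract tree $\cT$ from $\Sigma$ by attaching, for each $v\in V$, a new leaf $v$ to $h(v)$. Order $V$ by a depth-first search of $\cT$, so that every edge of $\cT$ cuts off an interval of $V$. The lift of $\cT$ along $\hH$ consists of two trees $\cT_1,\cT_2$, whose new leaves together form $V^\pm$. Put $\sgn(v)=1$ if the leaf $v^+$ lies in $\cT_1$, and $\sgn(v)=-1$ otherwise. Let
\[
\pi_v=\sgn(v)(v^+-v^-).
\]
Suppose that a flow on $\cT_1\cup\cT_2$ has absolute value at most $b(v)$ on the pendant edges of $v^\pm$ and at most $\Lambda$ elsewhere. By Lemma \ref{lem:tree}, its image $\hF$ on $\hH$ satisfies
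\begin{equation}\label{eq:tree}
Pm_{\hF}\le14\av(b)+2\Lambda\lambda^{-4}.
\end{equation}
If $xy$ is twisted and $v\in\{x,y\}$, then
\begin{equation}\label{eq:twist}
x^+-y^-=\sgn(v)\pi_v+(\text{the divergence of a unit flow on one edge of $\hH$ over }xy).
\end{equation}

Let $\cM$ be a maximal matching among the rich twisted edges. For each twisted edge choose one end as its \emph{owner}, taking an end in $V(\cM)$ whenever there is one. Every rich twisted edge is then owned by a vertex of $V(\cM)$. A vertex $v$ has a \emph{token} $(v,e)$ of weight $1/d$ for each edge $e$ that it owns. It has a further token $(v,e)$ of weight $1$ if $v\in e\in\cM$. Let $\wt(v)\le2$ be the total weight of its tokens, and put $L=\lambda^3$. There are two cases.
\begin{itemize}
\item \emph{The abundant case: $\wt(V)\ge L$.} Divide $V$ into intervals $\cB$, called \emph{bundles}, with $L\le\wt(\cB)\le3L$. Put $\Pi_\cB=\sum_{v\in\cB}\wt(v)\pi_v$.
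\item \emph{The scarce case: $\wt(V)<L$.} The only bundle is $V$, and $\Pi_V=0$. If in addition $\hH$ is disconnected, we call $G$ \emph{nearly bipartite}.
\end{itemize}
Fix a vertex $v_0$. For a charge $\psi$ define
\[
\|\psi\|=\min\Big\{\max Pm_{\hF}+\max_\cB|\beta_\cB|\ :\ \psi=\dv\hF+\sum_\cB\beta_\cB\Pi_\cB\Big\}\in[0,\infty].
\]
Here $\hF$ is a flow on $\hH$, which in the scarce case may also use an extra edge $v_0^+v_0^-$. This functional is absolutely homogeneous and subadditive. For a flow $F$ on $H$ define
\[
\size(F)=\max\Big\{\av(m_F),\ \max_\cB\frac1L\sum_{(x,y):\ xy\text{ twisted with owner in }\cB}|F(x,y)|\Big\}.
\]
For example, $|F|\le\gamma/d$ implies $\size(F)\le6\gamma$.

Any vertex is adjacent to at most three vertices of a shortest path. Hence a unit flow $\hF$ along a shortest path in $\hH$, with or without the extra edge, has $Pm_{\hF}\le12/d$. It follows that, in the scarce case,
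\begin{equation}\label{eq:scarce}
\|\psi\|\le\frac{12}d\sum|\psi|\qquad\text{for every charge $\psi$ with sum zero.}
\end{equation}

\begin{lemma}\label{lem:norm}
For every $b:V\to\mathbb R$,
\begin{equation}\label{eq:b}
\Big\|\sum_vb(v)\pi_v\Big\|\le K\Big(\av(|b|)+\frac1L\max_\cB\Big|\sum_\cB b\Big|+\lambda^{-4}\max_\cB\sum_\cB|b|\Big).
\end{equation}
If $b$ sums to zero on each bundle, this bound is achieved with all $\beta_\cB=0$. Moreover, $\|\dv F\|\le K\size(F)$ for every flow $F$ on $H$.
\end{lemma}
\begin{proof}
In the scarce case, \eqref{eq:b} follows from \eqref{eq:scarce}. In the abundant case, put $\beta_\cB=\sum_\cB b/\wt(\cB)$, and $b'=b-\beta_\cB\wt$ on $\cB$. Then $b'$ sums to zero on each bundle. So its sum over any interval is at most $4\max_\cB\sum_\cB|b|$ in absolute value. Route $b'$ along $\cT_1$ and $-b'$ along $\cT_2$, and apply \eqref{eq:tree}.

For a flow $F$, let $b_F(v)$ be $\sgn(v)$ times the sum of $F$ over the arcs of the edges owned by $v$. By \eqref{eq:twist}, $\dv F=\sum b_F(v)\pi_v+\dv\hF$ with $m_{\hF}\le m_F$. Now apply \eqref{eq:b}.
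\end{proof}

\subsection{Rounding}
A set of arcs is a \emph{matching} if its tails are distinct and its heads are distinct.

\begin{lemma}\label{lem:round}
Fix $\theta>0$. Let $X\subset V$ satisfy $\av(\one_X)\le2\theta$, and let $X',X''\subset X$ be disjoint, with $P\one_{X'},P\one_{X''}\ge\theta/7$. Let $S,T\subset V\setminus X$. Let $w\ge0$ be a flow on $S\times T$ such that $\dv w=\langle S,T\rangle+o(1)$ pointwise and $\|\dv w\|=O(1)$. Then there is a matching
\[
J\subset\operatorname{supp}w\cup(X'\times T)\cup(S\times X'')
\]
whose tails include $S$, whose heads include $T$, and which satisfies $\|\dv J-\dv w\|\le K\theta$.
\end{lemma}
\begin{proof}
Multiply $w$ by $1-o(1)$ so that all outflows and inflows are at most $1$. Raise the outflow of each $x\in S$ to $1$, equally along its arcs to $X''$. Raise the inflow of each $y\in T$ to $1$, equally along its arcs from $X'$. The new arcs carry $o(1/d)$ each, so the resulting flow $w'$ has $\|\dv w'-\dv w\|=o(1)$. Write $\dv w'=\langle S,T\rangle+u$. The charge $u$ lies in $[0,1]$ on $(X')^+$, lies in $[-1,0]$ on $(X'')^-$, and vanishes elsewhere. Its sum is an integer $k$.

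Join $\cT_1$ and $\cT_2$ into one tree by an edge between the leaves $v_0^+$ and $v_0^-$. Form a network from $H$ and a disjoint copy of this tree. Put $w'$ on $H$. Put the value $u(\xi)$ on an arc from each leaf $\xi\in V^\pm$ to the vertex $\xi$ of $H$. On the tree, put the flow with divergence $kv_0^+-u$. All divergences in the network are integers, so Lemma \ref{lem:int} applies.

The rounded flow on $H$ is a matching $J$ with $\dv J=\langle S,T\rangle+u'$, where $u'$ is the rounding of $u$. The charge $u'-u$ is the divergence of a tree flow of absolute value at most $1$, which vanishes on the pendant edges outside $X\cup\{v_0\}$. By \eqref{eq:tree} and \eqref{eq:b}, $\|u'-u\|\le28\theta+o(1)+\|\pi_{v_0}\|\le K\theta$.
\end{proof}

\subsection{Absorbing a small charge}
Let $S,T\subset V$ be disjoint, and put $\Gamma=S^+\cup T^-$. We say that $(S,T)$ is \emph{$c$-linking} if the following hold.
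\begin{itemize}
\item[(i)] Each $U_v$ has at least $cd$ vertices in $S$ and at least $cd$ in $T$.
\item[(ii)] For each path of Lemma \ref{lem:parity} and each bypass, each of the two lifts to $H$ has its interior in $\Gamma$ with probability at least $c$.
\item[(iii)] In the abundant case, the tokens $(v,e)$ with $v\in\cB$ and $e$ joining $S$ to $T$ have total weight at least $cL$, for each bundle $\cB$.
\end{itemize}

\begin{lemma}\label{lem:absorb}
Let $(S,T)$ be $c$-linking. Let $\psi$ be a charge supported on $\Gamma$, with $|\psi|\le\zeta$ and $\|\psi\|\le\zeta$. If $G$ is nearly bipartite, assume also that $\psi$ sums to zero on each component of $\hH$. Then there is a flow $F$ on $S\times T$ with $\dv F=\psi$ and $F\ge-K_c\zeta/d$, where $K_c$ depends only on $\eps$ and $c$.
\end{lemma}
\begin{proof}
We allow $K_c$ to change from line to line. Take a representation of $\psi$ attaining $\|\psi\|$. We first remove from it everything except a flow on $\hH$.

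In the scarce case, the extra edge carries at most $\zeta d$. It carries nothing if $\hH$ is disconnected, by the assumption on $\psi$. Otherwise we replace it by a shortest path in $\hH$. In this case put $F_1=0$.

In the abundant case, divide $\beta_\cB\wt(\cB)$ among the tokens in (iii), in proportion to their weights. For each such token $(v,e)$, put $\sgn(v)$ times its share on the arc of $e$ from $S$ to $T$. The resulting flow $F_1$ is the sum of a flow bounded by $K_c\zeta/d$ and a flow on $\cM$ bounded by $K_c\zeta$. By \eqref{eq:twist}, $\sum\beta_\cB\Pi_\cB-\dv F_1$ equals $\sum b(v)\pi_v$ plus the divergence of a flow on $\hH$ with $m\le K_c\zeta$. Here $|b|\le K_c\zeta\wt$, and $b$ sums to zero on each bundle. So Lemma \ref{lem:norm} applies with all coefficients $\beta_\cB$ zero.

In both cases, $\psi_1=\psi-\dv F_1$ is supported on $\Gamma$, and
\[
|\psi_1|\le K_c\zeta,\qquad\psi_1=\dv\hF,\qquad Pm_{\hF}\le K_c\zeta
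\]
for a flow $\hF$ on $\hH$.

Let $r(v^\pm)$ be the uniform probability measure on $U_v^\mp\cap\Gamma$, and extend $r$ linearly to charges. The charge $\psi_1-r\psi_1$ is the divergence of a flow on rich arcs of $S\times T$ bounded by $K_c\zeta/d$. Next,
\[
r\psi_1=\sum\hF(\xi,\xi')\big(r(\xi)-r(\xi')\big),
\]
summed over the oriented edges of $\hH$. For an edge $\xi\xi'$ over $xy$, draw two points from $r(\xi)$ and $r(\xi')$. If they differ, they lie over distinct vertices $u\in U_x$ and $u'\in U_y$, since $S\cap T=\emptyset$. By the definition of $\hH$, the path of Lemma \ref{lem:parity} lifts to a path in $H$ between the two points. Condition it to lie in $\Gamma$. All its vertices, including the ends, are spread around $\{x,y\}$, with a constant depending on $c$. Take expectations, sum over the edges of $\hH$, and use \eqref{eq:load}. Altogether we obtain
\[
\psi=\dv(F'+F''),\qquad|F'|\le K_c\zeta/d,\qquad m_{F''}\le K_c\zeta,
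\]
where both flows live on $S\times T$, and $F''$ uses only rich edges.

Finally, suppose that $F''(x,y)=-f<0$. Replace this value by $-f$ times the expected flow of the bypass $x^+,a^-,b^+,y^-$, conditioned to lie in $\Gamma$. The divergence does not change. The middle arc $(b,a)$ receives a positive amount. Each arc $(x,a)$ or $(b,y)$ loses at most $f/(c\rho d)$. After all these replacements, any arc has lost at most $2\max m_{F''}/(c\rho d)$.
\end{proof}

\subsection{Random labels}
Fix a finite set of labels with positive probabilities $p_i$. For a function $g$ of two labels, $\EE g$ is its mean for independent labels. Call $g$ \emph{centered} if its mean over either label is zero for every value of the other.

\begin{lemma}\label{lem:label}
Partition $V$ into \emph{pieces} of at most three vertices. Let $w$ be a flow with $0\le w\le4/d$ which vanishes inside pieces. There is a labeling $\tau$, constant on pieces and with classes $V_i$, with the following properties.
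\begin{itemize}
\item[(a)] $\sum_{y\in V_i}w(x,y)=p_i\sum_yw(x,y)+o(1)$ for all $x$, and likewise for incoming arcs.
\item[(b)] $\av(\one_{V_i})\le p_i+o(1)$, and $|V_i\cap V(\cM)\cap\cB|\le(3p_i+o(1))L$ for each bundle $\cB$.
\item[(c)] For fixed $g\ge0$, every flow $F$ which vanishes inside pieces and satisfies $|F(x,y)|\le g(\tau x,\tau y)/d$ has $\size(F)\le6\EE g+o(1)$.
\item[(d)] For fixed centered $g$, the flow $F(x,y)=w(x,y)g(\tau x,\tau y)$ has $\|\dv F\|=o(1)$.
\item[(e)] Suppose that all pieces are single vertices. Then $(V_i,V_j)$ is $c$-linking for $i\ne j$, where $c>0$ depends only on $\eps$ and a lower bound for $p_i,p_j$. Each path of Lemma \ref{lem:path} has its interior in $V_i$ with probability at least $p_i^K/2$. Each cycle of Lemma \ref{lem:square} lies in $V_i$ with probability at least $p_i^4/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Label the pieces independently. We apply Lemma \ref{lem:lll} once, to all the quantities below. Each depends on $d^{O(1)}$ labels, and each label affects $d^{O(1)}$ of them. In (c) and (d) it suffices to treat finitely many $g$, and in (c) the largest admissible $F$.

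Each quantity in (a), (b), (c) and (e), suitably normalized, is a sum whose terms depend on boundedly many labels and whose coefficients sum to $O(1)$. So its influences sum to $O(1)$. A single influence is $O(1/d)$ for neighborhood averages, and also, by spreadness, for the probabilities in (e). It is $O(q)$ for block averages, and $O(1/L)$ for bundle sums divided by $L$. All deviations are therefore $o(1)$. The expectations give the stated bounds.

For (d), take an arc $(x,y)$ and choose distinct $u\in U_x$, $u'\in U_y$ uniformly. Consider the rich walk $x,u,\dots,u',y$ given by Lemma \ref{lem:parity}, which is spread around $\{x,y\}$. If $xy$ is straight, lift it to a walk in $H$ from $x^+$ to $y^-$. If $xy$ is twisted, lift it from $x^+$ to $y^+$ when $y$ is the owner, and from $x^-$ to $y^-$ when $x$ is. Let $\Phi_{xy}$ be the expected flow of the lift, and put $F^*=\sum F(x,y)\Phi_{xy}$. With $b_F$ as in the proof of Lemma \ref{lem:norm},
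\begin{equation}\label{eq:star}
\dv F=\dv F^*+\sum_vb_F(v)\pi_v .
\end{equation}
Spreadness gives $|\Phi_{xy}|\le K/d$ and $\sum_{(x,y)}m_{\Phi_{xy}}(v)\le Kd$. It also gives $m_{\Phi_{xy}}(v)\le K/d$ for $v\notin\{x,y\}$.

Since $g$ is centered, two values of $F$ are uncorrelated unless their arcs join the same two pieces. Hence, summing over the $2d$ arcs $e$ at $v$,
\[
\sum_e\EE F^*(e)^2=O(d^{-2})\sum_e\sum_{(x,y)}\Phi_{xy}(e)^2=O(d^{-2}).
\]
By Cauchy--Schwarz, $\EE\,m_{F^*}(v)=O(d^{-1/2})$. Similarly, $\EE|b_F(v)|=O(d^{-1/2})$. These bounds persist when the label of the piece of $v$ is frozen at any one of its finitely many values. The other labels then have influences $O(1/d)$, with sum $O(1)$. Including all the frozen versions in Lemma \ref{lem:lll}, we get $m_{F^*}=o(1)$ and $b_F=o(1)$ everywhere.

The quantity $L^{-1}\sum_\cB b_F$ has mean zero and influences $O(1/L)$ with sum $O(1)$, so it too can be made $o(1)$. Since $\sum_\cB|b_F|=O(L)$, the last term of \eqref{eq:star} has norm $o(1)$ by \eqref{eq:b}. The flow $F^*$ uses only rich edges, so its twisted edges are owned by vertices of $V(\cM)$. A bundle has at most $3L$ such vertices. Thus $\size(F^*)=o(1)$, which proves (d).
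\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose constants $p_2,p_1,\delta,\theta$ in this order, each sufficiently small in terms of $\eps$ and the earlier ones. Put $p=p_1+p_2$ and $a=(1-p-2\delta-\theta)/3$. Write $\psi\approx\psi'$ if $\|\psi-\psi'\|\le K'\theta$, where $K'$ may depend on all these constants except $\theta$. We distinguish two cases.

\medskip
\textbf{Case 1:} $G$ is not nearly bipartite.

Apply Lemma \ref{lem:label} with single vertices as pieces and $w=1/d$. Use the following classes and probabilities:
\[
\begin{array}{c|c|c|c|c}
A,\ B,\ D&C_1&C_2&I,\ O&X_1,\dots,X_6\\ \hline
a\text{ each}&p_1&p_2&\delta\text{ each}&\theta/6\text{ each}
\end{array}
\]
Put $C=C_1\cup C_2$ and $X=\bigcup X_i$. Define the flows
\begin{align*}
w_0&=\frac{\one_{I\times O}}{\delta d},&
w_1&=\frac{\one_{A\times C}+\one_{C\times B}+(1-p/a)\one_{A\times B}}{ad},\\
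w_2&=\frac{\one_{B\times D}+\one_{D\times A}}{ad},&
w_3&=\frac{\one_{O\times I}}{\delta d}.
\end{align*}
Their sum, together with $\one_{X\times X}/(\theta d)$, equals $(1+g(\tau x,\tau y))/d$ for a centered $g$. By Lemma \ref{lem:label}(c),(d),
\begin{equation}\label{eq:total}
\langle V,V\rangle\approx\dv(w_0+w_1+w_2+w_3).
\end{equation}
By Lemma \ref{lem:label}(a), every nonzero outflow or inflow of each $w_i$ is $1+o(1)$. We rescale $w_1$ on the arcs at $C$ so that the outflow and inflow of each vertex of $C$ are exactly $1$. This changes $w_1$ by $o(1/d)$ on each arc, and so preserves \eqref{eq:total}.

\smallskip
\emph{Step 1: the absorbing cycle.}
Apply Lemma \ref{lem:round} to $w_0$, with $X_1,X_2$. We get a set $J_0$ of vertex-disjoint arcs covering $I\cup O$, with $\|\dv J_0-\dv w_0\|\le K\theta$.

Consider the subtree of $\cT$ formed by $\Sigma$ and the leaves corresponding to the tails of $J_0$. Traversing each of its edges twice gives a closed walk $(v_j)_{j\in\mathbb Z/n}$ in $G$. By Lemmas \ref{lem:tree} and \ref{lem:label}(b), the number $m(v)$ of its visits to $v$ satisfies $Pm\le K\delta$.

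For each $j$, take the $4$-cycle $x_j,a_j,b_j,y_j$ of Lemma \ref{lem:square} at $v_j$, conditioned to lie in $C_1$. By \eqref{eq:load}, each vertex lies on at most $K\delta p_1^{-4}$ of these cycles in expectation. By Lemma \ref{lem:disj}, we can choose them pairwise disjoint.

Now consider the walks
\[
y_j,x_j,v_j,v_{j+1},x_{j+1},a_{j+1},b_{j+1}\qquad(j\in\mathbb Z/n).
\]
For each $(u,u')\in J_0$, let $j$ be the position at which the leaf $u$ is visited, and consider also the two walks $u,x_j$ and $a_j,x_j,u,u'$. The number $m(v)$ of all these walks containing $v$ satisfies $Pm\le Kp_1$. Replace each walk by the path of Lemma \ref{lem:path}, conditioned to have its interior in $C_2$. Each vertex lies in at most $Kp_1p_2^{-K}$ interiors in expectation. By Lemma \ref{lem:disj}, we can choose the interiors pairwise disjoint.

The paths of the first kind and the arcs $(b_j,y_j)$ form a directed cycle $Z$. For each $(u,u')\in J_0$, the two other paths and the arc $(x_j,a_j)$ form a directed path from $u$ to $u'$, which we call a \emph{wire}. Let $J_R$ be the set of arcs of $Z$ and of the wires. Let $R$ be the set of their vertices in $C$. Then
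\[
\dv J_R=\dv J_0+\langle R,R\rangle .
\]
All edges of $J_R$ are rich and lie within $C\cup I\cup O\cup X$. So $\size(J_R)\le Kp$ by Lemma \ref{lem:label}(b). Also $\size(w_0)\le7\delta$ by Lemma \ref{lem:label}(c). Hence $\|\langle R,R\rangle\|\le Kp$.

\smallskip
\emph{Step 2: covering the rest of $C$.}
Let $w_R$ be the restriction of $w_1$ to the arcs with an end in $R$. The charge $\psi=\dv w_R-\langle R,R\rangle$ is supported on $A^+\cup B^-$. By Step 1 and Lemma \ref{lem:label}(b),(c), it satisfies $|\psi|\le Kp$ and $\|\psi\|\le Kp$. The pair $(A,B)$ is $c$-linking with $c$ depending only on $\eps$. So Lemma \ref{lem:absorb} gives a flow $F\ge-Kp/d$ on $A\times B$ with $\dv F=\psi$. As $p$ is small,
\[
w_1'=w_1-w_R+F\ge0,\qquad\dv w_1'=\dv w_1-\langle R,R\rangle .
\]
Apply Lemma \ref{lem:round} to $w_1'$, with $X_3,X_4$, $S=A\cup(C\setminus R)$ and $T=(C\setminus R)\cup B$. We get a matching $J_1$ with $\dv J_1\approx\dv w_1'$. Its components are directed paths with at most three vertices.

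\smallskip
\emph{Step 3: forming long paths.}
Take these paths, and all remaining single vertices, as pieces. Every arc carrying $w_2$ has an end in $D$, so $w_2$ vanishes inside pieces. Apply Lemma \ref{lem:label} to $w_2$, with uniform labels $\tau'\in\{1,\dots,M\}$, where $M=\lceil1/\theta\rceil$. Put
\[
w_2'(x,y)=M\,w_2(x,y)\,\one_{\{\tau'y=\tau'x+1\}}.
\]
The function $M\one_{\{j\equiv i+1\ (\mathrm{mod}\ M)\}}-1$ is centered. The omitted transition from label $M$ to label $1$ has size at most $K/M$ by Lemma \ref{lem:label}(c). Hence $\dv w_2'\approx\dv w_2$. By Lemma \ref{lem:label}(a), we may apply Lemma \ref{lem:round} to $w_2'$, with $X_5,X_6$ and
\[
S=\{x\in B\cup D:\tau'x\neq M\},\qquad T=\{y\in D\cup A:\tau'y\ne1\}.
\]
We get a matching $J_2$ with $\dv J_2\approx\dv w_2$.

The set $J=J_R\cup J_1\cup J_2$ is a matching, and $\dv J\approx\dv(w_0+w_1+w_2)$. Its only directed cycle is $Z$. Indeed, $J_R$ is vertex-disjoint from $J_1\cup J_2$. Each vertex of $X$ meets at most one arc of $J$. Outside $X$, the label $\tau'$ is constant along $J_1$ and increases along $J_2$.

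\smallskip
\emph{Step 4: closing the paths.}
Now let $S$ be the set of vertices with no outgoing arc in $J$, and $T$ the set of those with no incoming arc. By \eqref{eq:total},
\[
\langle S,T\rangle=\langle V,V\rangle-\dv J\approx\dv w_3 .
\]
We have $S=O\sqcup S'$ and $T=I\sqcup T'$, where $S'$ and $T'$ lie in $X\cup\{v:\tau'v\in\{1,M\}\}$. In particular, $P\one_{S'\cup T'}\le4\theta$. Let $w_4$ be the flow which sends one unit from each $x\in S'$ equally to its neighbors in $I$, and one unit into each $y\in T'$ equally from its neighbors in $O$. Then $w_4\le K/(\delta d)$. By Lemma \ref{lem:label}(c) for the two labelings, $\size(w_4)\le K\theta/\delta$.

The charge $\psi=\langle S,T\rangle-\dv(w_3+w_4)$ is supported on $O^+\cup I^-$, and satisfies $|\psi|\le K'\theta$ and $\|\psi\|\le K'\theta$. The pair $(O,I)$ is $c$-linking with $c$ independent of $\theta$. Since $\theta$ is small, Lemma \ref{lem:absorb} gives a flow $F\ge-w_3$ on $O\times I$ with $\dv F=\psi$. Thus $w_3+w_4+F$ is a fractional perfect matching from $S$ to $T$. By Lemma \ref{lem:int}, its support contains a perfect matching $J_3$ from $S$ to $T$. Every arc of $J_3$ has an end in $I\cup O$.

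\smallskip
\emph{Step 5: merging the cycles.}
The arcs of $J\cup J_3$ partition $V$ into directed cycles. Each cycle other than $Z$ contains an arc of $J_3$, hence a vertex of $I\cup O$, and hence a whole wire. Choose one wire on it, and delete the arc $(x_j,a_j)$ of that wire. What remains is a path from $a_j$ to $x_j$ through all vertices of the cycle. Replace the edge $b_jy_j$ of $Z$ by the path $b_j,a_j,\dots,x_j,y_j$. Different cycles use different indices $j$, so the result is a Hamilton cycle.

\medskip
\textbf{Case 2:} $G$ is nearly bipartite.

Now $\hH$ has two components, each containing one copy of every vertex. Divide $V$ into two parts according to the component containing $v^+$. The twisted edges are exactly the edges inside the parts, and there are fewer than $Ld$ of them. At most $4L$ vertices are incident with more than $d/2$ twisted edges. Move all these vertices to the other part, and call the new parts $V_1,V_2$. Call an edge \emph{inner} if it lies inside $V_1$ or $V_2$. There are at most $5Ld$ inner edges, and every vertex has at least $d/2-4L$ neighbors in the opposite part.

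We may assume that $k=|V_1|-|V_2|\ge0$. By regularity, $V_1$ contains $dk/2$ more edges than $V_2$. In particular, $k\le10L$. We claim that $V_1$ contains a union $J_*$ of disjoint directed paths with exactly $k$ arcs in total. Suppose first that at least $k/2$ vertices of $V_1$ have more than $\sqrt d$ inner edges. Then choose greedily $\lceil k/2\rceil$ disjoint paths of length $2$ centered at such vertices, and drop one arc if $k$ is odd. Otherwise at least $d/2$ edges inside $V_1$ avoid such vertices, and among them there are at least $\sqrt d/4\ge k$ disjoint ones. This proves the claim.

Let $X_0$ consist of the vertices of $J_*$ and of $\cM$, the moved vertices, and all vertices with more than $\sqrt d$ inner edges. Then $|X_0|=O(L\sqrt d)$. Outside $X_0$, the inner edges are the twisted edges, and they are all poor. We repeat the proof of Case 1 with the following changes, which ensure that no inner edge outside $J_*$ is used in Steps 1--4.
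\begin{itemize}
\item For the first labeling, take $w=1/d$ on the non-inner arcs and $w=0$ on the inner ones. Then remove $X_0$ from all classes and add it to $X$.
\item Set $w_0,\dots,w_3$ to zero on inner arcs. Use only non-inner arcs for $w_4$ and for the new arcs in Lemma \ref{lem:round}. This is possible by Lemma \ref{lem:label}(a).
\item In Lemma \ref{lem:absorb}, omit from $U_v$ the inner neighbors of each $v\notin X_0$, and discard the bypasses containing an inner edge. By parity, such a bypass of a non-inner edge begins or ends with an inner edge. So at most $2\sqrt d$ are discarded for any rich edge outside $X_0$.
\item Add $J_*$ to $J$ before Step 4.
\end{itemize}
These changes alter the relevant probabilities, and the inflows and outflows outside $X_0$, by $o(1)$. The charges $\dv w$, $\dv w_0,\dots,\dv w_3$ change by $O(L\sqrt d)$ in total absolute value, and $\dv J_*$ has total absolute value $2k$. By \eqref{eq:scarce}, these contributions have norm $o(1)$. So all estimates of Case 1 persist.

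It remains to check the extra hypothesis of Lemma \ref{lem:absorb}. Let $\chi(\psi)$ be the sum of $\psi$ over $V_1^+\cup V_2^-$. Then $\chi(\dv F)=0$ for every flow $F$ without inner edges, while
\[
\chi(\langle V,V\rangle)=k=\chi(\dv J_*).
\]
The charges in Steps 2 and 4 are $\dv(w_R+J_0-J_R)$ and $\langle V,V\rangle-\dv(J+w_3+w_4)$. Both have sum zero and satisfy $\chi=0$. They are supported outside $X_0^\pm$, where $V_1^+\cup V_2^-$ agrees with a component of $\hH$. Hence they sum to zero on each component. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Put $\eps=1/(4r)$, and suppose that some vertex is $\eps$-split. One part of its neighborhood contains at least $(\frac12-3\eps)d\ge r\eps d$ vertices satisfying the conditions of Definition \ref{def:split}. Each of them is adjacent to all but at most $\eps d$ vertices of that part. A greedy choice gives a copy of $K_r$. So a $K_r$-free graph has no $\eps$-split vertex, and Theorem \ref{thm:main} applies.
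\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume that $\eps<1/10$. In case (i), no vertex is $\eps$-split. In case (ii), an $(\eps/4)$-split vertex would have an edge with $2t+s\le(1+3\eps/4)d$, contradicting \eqref{eq:ts} for large $d$. In case (iii), the bipartite graph between $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ is $(\mu-1)$-regular for every edge $xy$. It therefore has a perfect matching, and $\kappa_{LLY}(xy)=2/d$ by \eqref{eq:kappa}. Apply Theorem \ref{thm:clique} with $r=3$.
\end{proof}

\end{document}
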